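\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\hf}{h_{\rm first}}
\newcommand{\hl}{h_{\rm last}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Explicit Tate Resolutions of Arbitrary Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

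\begin{document}

\begin{abstract}
We give a formula for a Tate resolution of every finitely generated module over every Gorenstein quotient of a regular local ring, in terms of finitely many maps between free modules over the regular ring. We reduce it to the size dictated by the residue field and determine exactly when the result is minimal. The same formula gives maximal Cohen-Macaulay approximations over Cohen-Macaulay quotients.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Tate Resolutions}
A \emph{Tate resolution} of a finitely generated module $M$ over a Gorenstein ring $R$ is an exact, doubly infinite complex of finitely generated free modules that agrees in high degrees with a free resolution of $M$. Eisenbud and Schreyer \cite[Theorem 2.2]{ES}, building on Tate \cite{Ta}, wrote one down when $R=S/I$ and $M=S/J$ for complete intersection ideals $I\subset J$ of a Gorenstein ring $S$. It is minimal when $S$ is local with maximal ideal $\nn$ and $I\subset \nn J$. For a Cohen-Macaulay module over a general Gorenstein quotient they showed that a Tate resolution is the mapping cone of some map $\phi$ from a resolution of $M$ to the dual of another resolution. They found one component of such a map \cite[Theorem 1.2]{ES} and left the others undetermined.

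In this paper we determine the whole map, with no complete intersection hypothesis on $I$ and no Cohen-Macaulay hypothesis on $M$. Let $\EE$ and $\KK$ be finite $S$-free resolutions of $R$ and $M$, and let $z$ generate the last module of $\EE$. The action of $R$ on $M$ lifts to an $A_\infty$-action $\mu$ of $\EE$ on $\KK$, which consists of finitely many maps. It defines a bar resolution of $M$, spanned by words $a_1\cdots a_iv$ with $a_1,\dots,a_i\in\EE$ and $v\in\KK$. The formula is
$$
\phi(a_1\cdots a_iv)(x_1\cdots x_j)=\pm\,\mu(x_1\cdots x_j\,z\,a_1\cdots a_iv),
$$
and the component found in \cite{ES} is the one with $i=j=0$. We prove the following.
\begin{itemize}
\item The cone of $\phi$ is a Tate resolution (Theorem~\ref{main}). Over a Gorenstein ring $S$, the hypothesis that $\KK$ is finite can be dropped (Theorem~\ref{infinite}).
\item If $I$ is a complete intersection, there is a smaller formula: the map is a product of divided differences of the higher homotopies on $\KK$ (Theorem~\ref{ci}). When $\KK$ is a Koszul complex this is the theorem of Eisenbud and Schreyer.
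\item For any $I$ in a local ring $S$, the bar construction can be replaced by a minimal complex $W$ that does not depend on $M$. The resulting Tate resolution is minimal if and only if $\Tor^S(M,k)\to\Tor^R(M,k)$ is injective, where $k=S/\nn$ (Theorem~\ref{minimal}). This holds for $M=k$ if $S$ is regular and $I\subset\nn^2$, so then $W$ cannot be made smaller.
\end{itemize}
For modules that fail this injectivity condition, the minimal Tate resolution is obtained from ours by cancelling unit entries. We do not have a closed formula for the outcome of that cancellation.

The complete intersection case has been studied by several authors. Kustin and \c{S}ega \cite{KS} also treated nested complete intersections, and more generally quasi-complete intersection ideals. Avramov and Buchweitz \cite{AvB} treated codimension two. G\'elinas \cite{G1,G2} describes Tate resolutions in any codimension, starting from a resolution that is a differential graded module over the Koszul complex. He credits them to work of Buchweitz, Pham and Roberts, which we know only through his account. A minimal resolution need not have such a module structure \cite{Av}, and Theorem~\ref{ci} does not require one.

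The right-bounded halves of our complexes are also known in many cases. They are due to Shamash \cite{Sh} and Eisenbud \cite{Ei} for complete intersections, and to Iyengar \cite{Iy} and Burke \cite{Bu} for the bar resolution. Briggs, Cameron, Letz and Pollitz \cite{BCLP} obtained resolutions of optimal size for what they call strictly Koszul homomorphisms. The idea of joining a bar resolution to its dual comes from the theory of Frobenius algebras \cite{Na,RW}. Here $\EE$ need not be associative, and we use no pairing on it.

\subsection*{Maximal Cohen-Macaulay Approximations}
Let $R$ be a Cohen-Macaulay local ring with canonical module $\omega$. A \emph{maximal Cohen-Macaulay (MCM) approximation} of $M$, in the sense of Auslander and Buchweitz \cite{AB}, is a surjection onto $M$ from an MCM module whose kernel has a finite resolution by direct sums of copies of $\omega$. Our constructions work for every perfect ideal $I$, with one half of the complex made of copies of $\omega$. They therefore give presentations of MCM approximations whether or not $R$ is Gorenstein, together with a sharp bound for the number of generators (Corollary~\ref{MCM}).

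\begin{example}
Let $R=S/(g_1,g_2)$ be a complete intersection, and let $M$ be an $R$-module whose $S$-free resolution $\KK$ has length $4$. Write $\sigma_{10},\sigma_{01}$ for homotopies for $g_1,g_2$ on $\KK$, and $\sigma_{20},\sigma_{11},\sigma_{02}$ for the higher homotopies, which have degree $3$. By Theorem~\ref{ci}, a Tate resolution of $M$ is the total complex of the following diagram, tensored with $R$:
$$
\begin{CD}
\cdots @<<< K_2\oplus K_4^2 @<<< K_3 @<<< K_4 @<<< 0\\
@. @AA{\phi_0}A @AA{\sigma_{10}\sigma_{01}}A @AA{\phi_2}A @.\\
0 @<<< K_0 @<<< K_1 @<<< K_2\oplus K_0^2 @<<< \cdots
\end{CD}
$$
The bottom row is the Eisenbud-Shamash resolution, and
$$
\phi_0=\begin{pmatrix}\sigma_{10}\sigma_{01}\\ \sigma_{20}\sigma_{01}\\ \sigma_{11}\sigma_{01}+\sigma_{10}\sigma_{02}\end{pmatrix},\quad
\phi_2=\begin{pmatrix}\sigma_{10}\sigma_{01}&\ \sigma_{20}\sigma_{01}+\sigma_{10}\sigma_{11}&\ \sigma_{10}\sigma_{02}\end{pmatrix}.
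$$
On a Koszul complex the higher homotopies can be taken to be $0$, and only $\sigma_{10}\sigma_{01}$ survives.
\end{example}

\section{Splicing the bar resolution with its dual}\label{bar}

\noindent{\bf Notation.} Throughout, $S$ is a Noetherian ring and $R=S/I$ has a resolution by finitely generated free modules
$$
\EE:\quad S\xleftarrow{\ \partial_1\ }E_1\longleftarrow\cdots\xleftarrow{\ \partial_c\ }E_c\longleftarrow 0,\qquad c\geq1,
$$
whose dual is a resolution of $\omega:=\coker\partial_c^*$. Thus $I$ is perfect of grade $c$. We call $I$ \emph{Gorenstein} if $E_c\cong S$; in that case $\omega\cong R$. If $S$ is regular local, every singular Cohen-Macaulay quotient is of this form, and the Gorenstein quotients have $E_c\cong S$ for the minimal resolution. We fix a finitely generated $R$-module $M$, with a resolution $(\KK,\delta)$ by finitely generated free $S$-modules. Unadorned $\otimes$ and $\Hom$ are over $S$.

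\medskip
Set $V_{l+1}=E_l$ for $1\le l\le c$, so that $V$ lies in degrees $2,\dots,c+1$, and let $B=\bigoplus_{i\ge0}V^{\otimes i}$. We omit tensor signs, and call homogeneous elements of $V$ \emph{letters} and their products \emph{words}. The empty word is $1$, and $|x|$ is the degree of $x$. Sums over factorizations of a word allow empty factors.

Let $h:B\to S$ be $\partial_1$ on $V_2$ and zero on all other words. For a letter $u$ put
$$
\hf(ux)=h(u)x=\hl(xu),\qquad \hf(1)=\hl(1)=0 .
$$
Let $\kappa:B\to V$ be the component of $\hf-\hl$ in $V$. It is zero except on words with two letters.

Consider a map $m:B\to V$ of degree $-1$ that is zero on $1$ and on $V_2$, and equals $-\partial_l$ on $V_{l+1}$ for $l\geq 2$. Define $b:B\to B$ by
$$
b(x)=\sum_{x=x'yx''}(-1)^{|x'|}x'\,m(y)\,x''.
$$
Terms in which $m$ is applied to two disjoint subwords cancel in pairs, so
\begin{equation}\label{bsq}
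b^2(x)=\sum_{x=x'yx''}x'\,mb(y)\,x''.
\end{equation}
Since $hm=0$, the map $b$ commutes with $\hf$ and $\hl$.

For graded modules $N,N'$ and a homogeneous map $\theta:B\otimes N\to N'$, define $\hat\theta:B\otimes N\to B\otimes N'$ by
$$
\hat\theta(xv)=\sum_{x=x'x''}(-1)^{|\theta||x'|}x'\,\theta(x''v).
$$
This map commutes with $\hf\otimes1$, and its component in $N'$ is $\theta$. Given maps $\mu:B\otimes N\to N$ and $\mu':B\otimes N'\to N'$ of degree $-1$, put $d=b\otimes1+\hat\mu$ and $d'=b\otimes 1+\hat\mu'$. Expanding the definitions gives
\begin{equation}\label{hat}
d^2=b^2\otimes1+\widehat{\mu d},\qquad
d'\hat\theta-(-1)^{|\theta|}\hat\theta d=\bigl(\mu'\hat\theta-(-1)^{|\theta|}\theta d\bigr)^{\wedge}.
\end{equation}

The next result is the existence of $A_\infty$-structures, due to Burke \cite[Section 3]{Bu}. We include a proof because we need it for complexes other than resolutions.

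\begin{proposition}\label{exist}
The map $m$ can be chosen so that $mb=\kappa$. For such an $m$, there is a map $\mu:B\otimes\KK\to\KK$ of degree $-1$ that extends $\delta$ and satisfies $\mu d=h\otimes1$. Here $\KK$ may be any complex of free modules such that $H_i(\End\KK)=0$ for $i>0$ and $IH_0(\End\KK)=0$.
\end{proposition}

\begin{proof}
The equation $mb=\kappa$ holds on letters. Suppose it holds in degrees $<j$. Provisionally set $m(x)=0$ for the basis words $x$ of degree $j$ with at least two letters, and let $\eta(x)=(mb-\kappa)(x)\in V_{j-2}$. The sum \eqref{bsq} with $\kappa$ in place of $mb$ telescopes, so
$$
b^2x=(\hf-\hl)x+\eta(x).
$$
Apply $m$. By induction $mb(bx)=\kappa(bx)$, and this equals $m(\hf-\hl)x$ because $b$ commutes with $\hf-\hl$. Hence $m\eta(x)=0$. For $j>4$ this says that $\eta(x)$ is a cycle of $\EE$. For $j=4$ the element $\eta(uu')=h(u')u-h(u)u'$ is also a cycle. Thus $\eta(x)=-m(y)$ for some $y\in V_{j-1}$, and setting $m(x)=y$ removes the error. We now have $b^2=\hf-\hl$.

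Next suppose that $\mu d=h\otimes1$ on $B_{<j}\otimes\KK$, where $j\geq2$, and provisionally set $\mu=0$ on $B_j\otimes\KK$. For a basis word $x$ of degree $j$, let $\eta_x(v)=(\mu d-h\otimes1)(xv)$. By \eqref{hat},
$$
d^2(xv)=\hf(x)v+\eta_x(v).
$$
Apply $\mu$ and use $(h\otimes1)d=\mu(\hf\otimes1)$. The result is $(-1)^j\eta_x\delta=\delta\eta_x$, so $\eta_x$ is a cycle of degree $j-2$ in $\End\KK$. For $j=2$ it is multiplication by $-h(x)\in I$. In every case it is a boundary. Choosing $\mu_x=\mu(x\,\cdot\,)$ changes $\eta_x$ by the boundary $\delta\mu_x+(-1)^j\mu_x\delta$, so the error can be removed.
\end{proof}

Fix such $m$ and $\mu$. Put $P=B\otimes\KK$ and $Q=\Hom(B,\KK)$, and define $e:Q\to Q$ by
$$
ef=\mu\hat f-(-1)^{|f|}fb .
$$
By \eqref{hat}, applied with $N=S$ and the zero map in place of $\mu$, we have $\widehat{e^2f}=d^2\hat f-\hat fb^2$. Therefore
\begin{equation}\label{squares}
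d^2=\hf\otimes1,\qquad e^2f=f\circ\hl .
\end{equation}
Both vanish modulo $I$, so we have complexes of $R$-modules
$$
\FF=(R\otimes P,\ d),\qquad \GG=(\omega\otimes Q,\ e).
$$
An element of $\omega\otimes Q_j$ is a linear map $E_c\to Q_j$, taken modulo the maps that factor through $\partial_c$. For $p\in P$ and $z\in E_c=V_{c+1}$, define $\phi_z(p)\in Q$ by
\begin{equation}\label{phi}
\phi_z(p)(x)=(-1)^{|x||zp|}\,\mu(x\,z\,p).
\end{equation}
Sending $p$ to $z\mapsto\phi_z(p)$ defines an $R$-linear map $\phi:F_i\to G_{i+c}$.

\begin{theorem}\label{main}
The complex $\FF$ is an $R$-free resolution of $M$. The map $\phi$ satisfies $e\phi=(-1)^c\phi d$ and induces isomorphisms $H_i(\FF)\to H_{i+c}(\GG)$. Thus the mapping cone $\TT$, with terms and differential
$$
T_i=F_i\oplus G_{i+c+1},\qquad
\begin{pmatrix}d&0\\ \phi&(-1)^{c+1}e\end{pmatrix},
$$
is exact. If $I$ is Gorenstein and $\KK$ has finite length $n$, then $\TT$ is a Tate resolution of $M$, and $T_i=F_i$ for $i\geq n-c$.
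\end{theorem}

For reasons of degree, $m(x)=0$ when $|x|>c+2$, and $\mu(p)=0$ when $|p|>n+1$. So all of $\TT$ is assembled from finitely many matrices over $S$. The first sentence of the theorem is Burke's \cite{Bu}.

To prove the theorem we compare $\FF$ and $\GG$ with $\KK$. Let $\iota:\KK\to\FF$ be the map $v\mapsto1\otimes v$. Let $Q^+\subset Q$ consist of the maps that vanish on $1$; it is stable under $e$ and contains $e^2Q$. For $g\in Q^+$ and a letter $u$, define $g_u\in Q$ by $g_u(x)=(-1)^{|x||u|}g(xu)$. Form the complex
$$
\widetilde Q_i=Q_i\oplus Q^+_{i-1},\qquad (f,g)\mapsto(ef+g,\ -e^2f-eg).
$$
Define $\epsilon:\widetilde Q_i\to K_i$ and $\pi:\widetilde Q_i\to G_{i+c}$ by
$$
\epsilon(f,g)=f(1),\qquad \pi(f,g)=(z\mapsto g_z).
$$

\begin{lemma}\label{compare}
Let $\KK$ be any complex of finitely generated free modules with a map $\mu$ as in Proposition~\ref{exist}. Then $\iota$ and $\epsilon$ commute with the differentials, $\pi$ anticommutes with them, and all three induce isomorphisms on homology.
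\end{lemma}

\begin{proof}[Proof of Lemma~\ref{compare}]
Since $d^2$ vanishes on $\KK\subset P$, we may form the complex
$$
\widetilde P_i=P_i\oplus(P/\KK)_{i+1},\qquad(p,\bar q)\mapsto(dp-d^2q,\ \bar p-\overline{dq}).
$$
It contains $\KK$ as a subcomplex. The quotient is exact, because a cycle $(\overline{dq},\bar q)$ of the quotient is the boundary of $(\bar q,0)$. The map $\widetilde P\to\FF$ given by $(p,\bar q)\mapsto1\otimes p$ is a map of complexes extending $\iota$, and we claim that it is a quasi-isomorphism.

As $P/\KK=V\otimes P$, we have $\widetilde P_i=\bigoplus_{l=0}^cE_l\otimes P_{i-l}$. Filter by the degree in $P$. The only components of the differential that preserve this degree send $up$ to $-h(u)p$ and to $-m(u)p$; all others lower it. On associated graded complexes our map is therefore, up to signs, the quasi-isomorphism $\EE\otimes P_j\to R\otimes P_j$. The filtration is finite in each degree, so the claim follows, and $\iota$ is a quasi-isomorphism.

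The map $\epsilon$ is a surjective map of complexes, since $(ef)(1)=\delta(f(1))$. Its kernel is exact, because a cycle $(f,-ef)$ with $f\in Q^+$ is the boundary of $(0,f)$.

For $f\in Q$, $g\in Q^+$ and a letter $u$, the definition of $e$ and \eqref{squares} give
$$
(e^2f)_u=h(u)f,\qquad (eg)_u=e(g_u)-(-1)^{|g|}g_{m(u)}+\cdots .
$$
The omitted terms come from applying $m$ to a word $x''u$ with $x''\neq1$, so they involve only the $g_{u'}$ with $|u'|>|u|$. When $u=z\in V_{c+1}$ there are no such terms. Moreover $h(z)f$ and $g_{m(z)}$ factor through $\partial_cz$. Hence $\pi$ anticommutes with the differentials.

Sending $g$ to $u\mapsto g_u$ identifies $\widetilde Q_i$ with $\bigoplus_{l=0}^c\Hom(E_l,Q_{i+l})$. Filter by the degree in $Q$. By the formulas above, the associated graded map of $\pi$ is, up to signs, the projection $\Hom(\EE,Q_j)\to\omega\otimes Q_j$. It induces an isomorphism on homology because $\EE^*$ resolves $\omega$ and $Q_j$ is a product of copies of $S$. This filtration is also finite in each degree, which finishes the proof.
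\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{compare}, $\FF$ resolves $M$.

A word that properly contains $z\in V_{c+1}$ has degree at least $c+3$, so $m$ vanishes on it. For a word $x$ and $p\in P$ we thus have
\begin{equation}\label{key}
\begin{split}
d(xzp)={}&b(x)zp+\sum_{x=x'x''}(-1)^{|x'|}x'\mu(x''zp)\\
&+(-1)^{|x|+c+1}xz\,dp+(-1)^{|x|}x\,m(z)\,p .
\end{split}
\end{equation}
On the other hand, substituting \eqref{phi} into the definition of $e$ gives
$$
(e\phi_z(p))(x)=(-1)^{|x||zp|}\,\mu\Bigl(b(x)zp+\sum_{x=x'x''}(-1)^{|x'|}x'\mu(x''zp)\Bigr).
$$
Now apply $\mu$ to \eqref{key}. The left side becomes $(h\otimes1)(xzp)$. This and the term containing $m(z)$ both factor through $\partial_cz$, so they contribute nothing in $\GG$. What remains is
$$
(e\phi_z(p))(x)\equiv(-1)^{c}(-1)^{|x|(|zp|-1)}\mu(xz\,dp)=(-1)^c\phi_z(dp)(x).
$$
This proves that $e\phi=(-1)^c\phi d$.

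For $v\in\KK$, let $jv\in Q$ send $1$ to $v$ and all nonempty words to $0$. Put
$$
\lambda(v)=(jv,\ j\delta v-ejv)\in\widetilde Q .
$$
The differential of $\lambda(v)$ is $(j\delta v,-ej\delta v)=\lambda(\delta v)$, and $\epsilon\lambda$ is the identity. By the lemma, $\lambda$ is a quasi-isomorphism. The second component of $\lambda(v)$ sends a nonempty word $x$ to $-(-1)^{|x||v|}\mu(xv)$, so
$$
\pi\lambda(v)=-(-1)^{(c+1)|v|}\,\phi\iota(v).
$$
Since $\pi$, $\lambda$ and $\iota$ induce isomorphisms on homology, so does $\phi$.

Finally, $G_j=\omega\otimes\prod_{l\ge0}\Hom(B_l,K_{j+l})$. If $\KK$ has length $n$, this is a finite sum of copies of $\omega$, and it is zero for $j>n$.
\end{proof}

\noindent{\bf Remark:} If $R$ is Gorenstein, $\KK$ is finite and $M$ is Cohen-Macaulay of codimension $q$ over $R$, then $\GG^*$ is a shifted free resolution of $\Ext^q_R(M,R)$. So $\phi$ is a map of the kind whose existence is shown in \cite[Proposition 1.1]{ES}.

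\medskip
When $\KK$ is infinite, $\GG$ is too large. Suppose that $S$ is Gorenstein of finite dimension. Then $\KK^*$ has bounded homology, so there is a quasi-isomorphism $\LL\to\KK^*$, where $\LL$ is a complex of finitely generated free modules with $L_i=0$ for $i\ll0$. Over such a ring the dual of an exact complex of finitely generated free modules is exact. Hence $\KK\to\KK':=\LL^*$ is a quasi-isomorphism, and $K'_i=0$ for $i\gg0$.

\begin{theorem}\label{infinite}
Let $S$ be Gorenstein of finite dimension, and let $M$ be any finitely generated $R$-module. The complex $\KK'$ has a map $\mu'$ as in Proposition~\ref{exist}, and $\KK\to\KK'$ extends to a map $\psi:P\to\KK'$ of degree $0$ with $\psi d=\mu'\hat\psi$. Let $\GG'$ be formed from $\KK'$, and let $\psi_*:\GG\to\GG'$ be induced by $f\mapsto\psi\hat f$. Then the cone of $\psi_*\phi:\FF\to\GG'$ is exact. If $I$ is Gorenstein, it is a Tate resolution of $M$.
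\end{theorem}

\begin{proof}
Both $\LL$ and $\KK$ are right-bounded complexes of free modules, so
$$
\End\KK'\cong\End\LL\simeq\Hom(\LL,\KK^*)\cong\Hom(\KK,\KK')\simeq\End\KK .
$$
These complexes have no homology in positive degrees, and their homology is killed by $I$. Thus $\mu'$ exists.

For any extension $\psi$, let $\eta=\mu'\hat\psi-\psi d$. By \eqref{hat} and \eqref{squares},
$$
d'\hat\eta+\hat\eta d=d'^2\hat\psi-\hat\psi d^2=0 .
$$
If $\eta$ vanishes on $B_{<j}\otimes\KK$ and $x$ is a basis word of degree $j\ge2$, this says that $\eta(x\,\cdot\,)$ is a cycle of degree $j-1>0$ in $\Hom(\KK,\KK')$. It is therefore a boundary, and we can remove it by changing $\psi(x\,\cdot\,)$. By induction we obtain $\psi$ with $\eta=0$.

Now $d'\hat\psi=\hat\psi d$, so $\psi_*:Q\to Q'$ satisfies $e'\psi_*=\psi_*e$. Also $(\psi_*f)(1)=\psi(f(1))$, and $(\psi_*g)_u=\psi_*(g_u)$ for $g\in Q^+$. Thus $\psi_*$ induces a map $\widetilde Q\to\widetilde Q'$ that is compatible with $\epsilon$ and with $\pi$. By Lemma~\ref{compare}, $\psi_*:\GG\to\GG'$ is a quasi-isomorphism. Each $G'_j$ is a finite sum of copies of $\omega$, and is zero for $j\gg0$. The result now follows from Theorem~\ref{main}.
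\end{proof}

\section{The case of a regular sequence}\label{regular}

\noindent{\bf Notation.} In this section $I$ is generated by a regular sequence $g_1,\dots,g_c$, and $\KK$ is finite. The variables $t_1,\dots,t_c$ and $s_1,\dots,s_c$ have degree $-2$. We write $D$ for the free $S$-module on symbols $y^{(a)}$ of degree $2|a|$, for $a\in\mathbb N^c$. The variable $t_i$ acts on $D$ by lowering $a_i$ by one, and gives $0$ if $a_i=0$.

\medskip
A \emph{system of higher homotopies} is a polynomial $\sigma(t)=\sum_a\sigma_at^a$, with $\sigma_a\in\End\KK$ of degree $2|a|-1$, such that
$$
\sigma_0=\delta,\qquad\sigma(t)^2=\sum_ig_it_i .
$$
Such a system exists for any elements $g_i$ of $\ann M$, whether or not they form a regular sequence. Indeed, $\sigma$ commutes with the error $\sigma^2-\sum g_it_i$. The coefficients of the error of lowest order in $t$ are therefore cycles of $\End\KK$, and they can be removed as in Proposition~\ref{exist}.

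For a graded $S[t]$-module $N$, free over $S$ and lying in even degrees, let $X(N)$ be the complex $R\otimes N\otimes\KK$ with differential $\sigma(t)$. In this section we put
$$
\FF=X(D),\qquad\GG=X(S[t]).
$$
The complex $\FF$ is an $R$-free resolution of $M$, the Eisenbud-Shamash resolution \cite[Section 7]{Ei}. Define the divided differences
$$
\nabla_i=\frac{\sigma(s_1,\dots,s_{i-1},t_i,t_{i+1},\dots,t_c)-\sigma(s_1,\dots,s_{i-1},s_i,t_{i+1},\dots,t_c)}{t_i-s_i},
$$
and expand their product as
$$
\nabla_1\nabla_2\cdots\nabla_c=\sum_{a',a}\Gamma_{a',a}\,t^{a'}s^a,\qquad\Gamma_{a',a}\in\End\KK .
$$
Similar products of divided differences appear in the theory of matrix factorizations \cite{CM}.

\begin{theorem}\label{ci}
The map $\phi:F_i\to G_{i+c}$ given by
$$
\phi(y^{(a)}\otimes v)=\sum_{a'}t^{a'}\otimes\Gamma_{a',a}(v)
$$
commutes with the differentials up to the sign $(-1)^c$, and its cone is a Tate resolution of $M$.

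If $(S,\nn,k)$ is local and $\KK$ is minimal, then the cone is minimal if and only if $\Tor^S(M,k)\to\Tor^R(M,k)$ is injective. This is the case whenever $I\subset\nn\cdot\ann M$.
\end{theorem}

The proof exhibits $\phi$ as a composition of $c$ connecting homomorphisms. It is in the spirit of the use of $\mathbb P^{c-1}$ by Burke and Walker \cite{BW}.

\begin{lemma}\label{invertible}
If some $t_i$ acts bijectively on $N$, then $X(N)$ is exact.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{invertible}]
Let $\varepsilon_j$ and $\varepsilon_j^*$ be exterior multiplication by the $j$-th basis element of $S^c$ and the dual contraction. On $\bigwedge S^c\otimes N\otimes\KK$, with $\sigma$ acting with the usual sign, consider
$$
\Delta=\sigma(t)+\sum_jg_j\varepsilon_j^*-\sum_jt_j\varepsilon_j .
$$
Then $\Delta^2=0$ and $\Delta\varepsilon_i^*+\varepsilon_i^*\Delta=-t_i$, so this complex is exact. It projects onto $X(N)$. Filter by the degree in $N\otimes\KK$. The associated graded map is the augmentation of the Koszul complex of $g_1,\dots,g_c$, tensored with free modules. The filtration is finite in each degree, so the projection is a quasi-isomorphism.
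\end{proof}

\begin{proof}[Proof of Theorem~\ref{ci}]
Let $N_i$ be the subquotient of $S[t_1^{\pm1},\dots,t_c^{\pm1}]$ whose basis consists of the monomials with negative exponents in exactly the positions $1,\dots,i$. Then $N_0=S[t]$. Also $N_c$ is $D$ with degrees raised by $2c$, where $y^{(a)}$ corresponds to $t^{-a-(1,\dots,1)}$. The exact sequences
$$
0\to N_{i-1}\to N_{i-1}[t_i^{-1}]\to N_i\to0
$$
are split over $S$ by the monomial bases. They give connecting maps $\theta_i:X(N_i)\to X(N_{i-1})$ of degree $-1$ that anticommute with the differentials. Explicitly, $\theta_i$ multiplies by $\sigma(t)$ and keeps the monomials that belong to $N_{i-1}$. By Lemma~\ref{invertible}, each $\theta_i$ induces an isomorphism on homology.

It remains to see that $\phi=\theta_1\cdots\theta_c$. By the description of the $\theta_i$, the element $\theta_1\cdots\theta_c(y^{(a)}\otimes v)$ is the sum of the terms $t^{a'}\otimes\sigma_{a^1}\cdots\sigma_{a^c}(v)$ over the sequences $a^1,\dots,a^c\in\mathbb N^c$ such that, for every $i$,
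$$
\sum_{l>i}a_i^l\ \le\ a_i\ <\ \sum_{l\ge i}a_i^l,\qquad\text{where}\quad a_i'=\sum_la_i^l-a_i-1 .
$$
The coefficient of the formal product $\sigma_{a^1}\cdots\sigma_{a^c}$ in $\nabla_1\cdots\nabla_c$ is
$$
\prod_{i=1}^c\ t_i^{\sum_{l<i}a_i^l}\cdot\frac{t_i^{a_i^i}-s_i^{a_i^i}}{t_i-s_i}\cdot s_i^{\sum_{l>i}a_i^l}.
$$
This is the sum of the monomials $t^{a'}s^a$ that satisfy the same conditions. Thus $\phi=\theta_1\cdots\theta_c$, and the cone is exact. It agrees with $\FF$ in high degrees because $\KK$ is finite.

Now let $S$ be local and $\KK$ minimal. The map on $\Tor$ is $k\otimes\KK\to H(k\otimes\FF)$. If all the $\sigma_a$ vanish modulo $\nn$, then the cone is minimal and this map is injective. Otherwise choose $a$ with $|a|$ least, and $v$, such that $\sigma_a(v)\neq0$ in $k\otimes\KK$. Then $\sigma_a(v)$ is the boundary of $y^{(a)}\otimes v$ in $k\otimes\FF$. So the cone is not minimal and the map is not injective.

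Finally, suppose that $g_j=\sum_la_{lj}f_l$ with $a_{lj}\in\nn$ and $f_l\in\ann M$. Take a system of higher homotopies for the $f_l$, and substitute $\sum_ja_{lj}t_j$ for its $l$-th variable. This gives a system for the $g_j$ that vanishes modulo $\nn$, so the map on $\Tor$ is injective. (This last fact goes back to Shamash \cite{Sh}.)
\end{proof}

\noindent{\bf Remark:} Let $\KK$ be the Koszul complex of a regular sequence $f_1,\dots,f_n$, and write $g_j=\delta(\alpha_j)$ with $\alpha_j\in K_1$. We may take $\sigma=\delta+\sum_jt_j\,\alpha_j\wedge(-)$. Then $\nabla_j=\alpha_j\wedge(-)$, and the only nonzero component of $\phi$ is multiplication by $\alpha_1\wedge\cdots\wedge\alpha_c$. This is \cite[Theorem 2.2]{ES}.

\section{Minimality}\label{min}

\noindent{\bf Notation.} We return to an arbitrary perfect ideal $I$ and to the complexes $\FF,\GG$ of Section~\ref{bar}. Now $(S,\nn,k)$ is local, $\EE$ and $\KK$ are minimal, and $\KK$ has finite length $n$. We put $\beta_i=\rank K_i$. A complex is \emph{minimal} if its differential vanishes after tensoring with $k$.

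\medskip
Since $b^2=\hf-\hl$, the pair $(R\otimes B,b)$ is a complex of finitely generated free $R$-modules. Write it as the direct sum of a minimal complex $W$ and a contractible complex, and put $w_j=\rank W_j$. Then $W_0=R$ and $k\otimes W=H(k\otimes B)$. Let $\mathsf i$ and $\mathsf p$ be the inclusion of $W$ and the projection onto it. Let $\tau$ be zero on $W$ and a contraction of square zero on the other summand. None of this depends on $M$.

The differentials of
$$
\FF=(R\otimes B)\otimes\KK\quad\text{and}\quad\GG=\Hom_R(R\otimes B,\ \omega\otimes\KK)
$$
are those of the ordinary tensor product and $\Hom$ complexes, plus a term $\nu$ involving the maps $\mu(x\,\cdot\,)$ with $x\ne1$. The decomposition of $R\otimes B$ induces decompositions of these two ordinary complexes, and we again write $\mathsf i,\mathsf p,\tau$ for the corresponding maps. The map $\nu$ raises the degree in $\KK$, and $\tau$ preserves it. So in each case the sum
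$$
\nu_\infty=\nu-\nu\tau\nu+\nu\tau\nu\tau\nu-\cdots
$$
has at most $n$ nonzero terms.

The perturbation lemma (see \cite{Cr}) applies in this situation and says the following. Adding $\mathsf p\nu_\infty\mathsf i$ to the ordinary differentials of
$$
\FF^W=W\otimes\KK\quad\text{and}\quad\GG^W=\Hom_R(W,\ \omega\otimes\KK)
$$
makes them into complexes, and $\mathsf i'=\mathsf i-\tau\nu_\infty\mathsf i$ and $\mathsf p'=\mathsf p-\mathsf p\nu_\infty\tau$ are inverse homotopy equivalences between these and $\FF$, $\GG$. Let $\TT^W$ be the cone of
$$
\phi^W=\mathsf p'\phi\,\mathsf i':\FF^W\to\GG^W .
$$
By Theorem~\ref{main} it is exact, and it is a Tate resolution of $M$ when $I$ is Gorenstein.

\begin{theorem}\label{minimal}
The following are equivalent:
\begin{enumerate}
\item[(a)] The map $\Tor^S(M,k)\to\Tor^R(M,k)$ is injective.
\item[(b)] $\FF^W$ is minimal.
\item[(c)] $\TT^W$ is minimal.
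\end{enumerate}
In particular, if $I$ is Gorenstein, the $i$-th module of the minimal Tate resolution of $M$ has rank at most
$$
\sum_{j\ge0}w_j\,(\beta_{i-j}+\beta_{i+j+c+1}),
$$
and equality holds for all $i\in\mathbb Z$ if and only if {\rm(a)} holds.

If $S$ is regular and $I\subset\nn^2$, then $M=k$ satisfies these conditions, and
$$
\sum_jw_jt^j=(1+t)^{-\dim S}\sum_j\dim_k\Tor^R_j(k,k)\,t^j .
$$
\end{theorem}

In the setting of the last statement, the rank bound given by $\FF^W$ is due to Lescot \cite{Le}, who calls the modules attaining it \emph{inert}. The main point here is that (a) forces the other half of the complex, and the map joining the two halves, to be minimal too.

\begin{proof}
Since $\FF^W$ is a quotient complex of $\TT^W$, (c) implies (b). The map in (a) is $k\otimes\KK\to H(k\otimes\FF)$. As $\nu$ vanishes on $W_0\otimes\KK$, the map $\mathsf i'$ restricts there to the inclusion $R\otimes\KK\subset\FF$. So (b) implies (a).

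Assume (a). For the rest of this implication we tensor everything with $k$ and keep the same notation. Then $h=0$, $\delta=0$, and $m$ vanishes on letters. Also $\FF=P$ and $\GG=\Hom(E_c,Q)$.

By (a), $\KK$ meets $dP$ only in $0$. So there is a linear retraction $\rho:P\to\KK$ of degree $0$ with $\rho d=0$. By \eqref{hat}, applied with $\mu'=0$,
$$
\hat\rho\,d=(b\otimes1)\,\hat\rho .
$$
The map $\hat\rho$ is bijective, since it is the identity plus terms that shorten words. Hence $H(P)\cong H(B)\otimes\KK$. This has the same dimension in each degree as $\FF^W$, so the differential of $\FF^W$ is zero.

Similarly, $\rho_*f=\rho\hat f$ defines a bijection $Q\to Q$, and $\rho_*(ef)=-(-1)^{|f|}(\rho_*f)\,b$. Hence $H(Q)\cong\Hom(H(B),\KK)$, and the differential of $\GG^W$ is zero.

It follows that $\phi^W$ is the map induced by $\phi$ on homology, and we must show that this is zero. Let $p\in P$ be a cycle and let $z\in E_c$. Define $f\in Q$ by $f(x)=(-1)^{|x||zp|}\rho(xzp)$. Applying $\rho$ to \eqref{key} gives
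$$
0=\rho(b(x)zp)+\sum_{x=x'x''}(-1)^{|x'|}\rho\bigl(x'\mu(x''zp)\bigr).
$$
The sum equals $(-1)^{|x||zp|}(\rho_*\phi_z(p))(x)$. Therefore
$$
\rho_*\phi_z(p)=-(-1)^{|f|}fb=\rho_*\bigl(e\,\rho_*^{-1}f\bigr),
$$
and $\phi_z(p)$ is a boundary. This proves (c).

The displayed bound is the rank of $T_i^W$, and $\TT^W$ is the direct sum of the minimal Tate resolution and a contractible complex. This gives the statement about ranks.

If $S$ is regular and $I\subset\nn^2$, the Koszul complex on minimal generators of $\nn R$ embeds, as a direct summand in each degree, in the minimal $R$-free resolution of $k$ \cite[Chapter IV, Appendix I]{Se}. So $k$ satisfies (a), and the formula for the $w_j$ follows from (b).
\end{proof}

\noindent{\bf Remark:} Suppose that $W$ is closed under splitting words, that is, a subcoalgebra of $R\otimes B$. Then $\tau\nu\mathsf i=0$ on $\FF$ and $\mathsf p\nu\tau=0$ on $\GG$, so $\phi^W$ is just the restriction of \eqref{phi}. Minimal subcoalgebras of this kind are constructed in \cite{BCLP} for several classes of rings, including Gorenstein rings of codimension three. In general one cannot expect so simple a description of $W$: the series $\sum w_jt^j$ can be transcendental even when $R$ is Gorenstein \cite{Bo}.

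\medskip
The following conditions take the place of the hypothesis $I\subset\nn J$ of \cite{ES}.

\begin{proposition}\label{sufficient}
The complex $\TT^W$ is minimal in each of the following cases:
\begin{enumerate}
\item There is a complete intersection ideal $\mathfrak a$ with $I\subset\mathfrak a\subset\nn\cdot\ann M$.
\item $S$ is regular and $I\subset\nn^N$, where $N$ is an integer depending only on the $S$-module $M$.
\item $S$ is a standard graded polynomial ring over $k$, localized at the variables; $I$ is generated by forms of degree $\ge q$; and $M$ is graded, generated in degrees $\geq0$, and of regularity $\le q-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We check condition (a).

(1) By Theorem~\ref{ci}, the map $\Tor^S(M,k)\to\Tor^{S/\mathfrak a}(M,k)$ is injective, and it factors through $\Tor^R(M,k)$.

(2) We use an argument of Levin \cite{Lv}. Let $C$ be the Koszul complex on a regular system of parameters, and let $Z$ be the module of cycles of $M\otimes C$. By the Artin-Rees lemma there is an $l$ with $Z\cap\nn^l(M\otimes C)\subset\nn Z$, and $\nn Z$ consists of boundaries. So $\Tor^S(\nn^lM,k)\to\Tor^S(M,k)$ is zero, and $\Tor^S(M,k)$ injects into $\Tor^S(M/\nn^lM,k)$. Let $\mathfrak a$ be generated by the $(l+1)$-st powers of the parameters, and let $N=l\dim S+1$, so that $\nn^N\subset\mathfrak a$. By (1), the module $M/\nn^lM$ satisfies (a). By naturality, so does $M$.

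(3) Choose $m$ and $\mu$ homogeneous. A letter $u$ has internal degree at least $|u|+q-2$. So for $x\neq1$, the element $xv$ has internal degree at least $|xv|+q-2$. The generators of $K_{|xv|-1}$ have smaller internal degree. Hence $\mu$ vanishes modulo $\nn$, and no nonzero element of $k\otimes\KK$ is a boundary in $k\otimes\FF$.
\end{proof}

\begin{example}
The hypothesis $I\subset\nn J$ alone does not suffice when $I$ is merely Gorenstein. In $S=k[[x,y,z]]$ take $J=(x^2,y^2,z^2)$ and
$$
I=(x^3,\ xy^2,\ xz^2,\ y^2z,\ yz^2,\ y^3-x^2z,\ z^3-x^2y)\subset\nn J .
$$
The ideal $I$ is Gorenstein, being the annihilator of $X^2YZ+Y^4+Z^4$ under contraction. Over $R$, both $(0,z,0)$ and $(0,0,y)$ are syzygies of $(x^2,y^2,z^2)$. The Koszul relation $(0,z^2,-y^2)$ is therefore not a minimal syzygy over $R$, and (a) fails for $M=S/J$.
\end{example}

\begin{corollary}\label{MCM}
Suppose that $S$ is a Gorenstein local ring, so that $R$ is Cohen-Macaulay with canonical module $\omega$. If $\TT$ is any of the cones constructed in this paper, then
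$$
M'=\coker(T_1\to T_0)\longrightarrow M
$$
is an MCM approximation. If $\KK$ is finite, the minimal MCM approximation of $M$ needs at most
$$
\beta_0+\rank E_c\cdot\sum_{j\ge0}w_j\,\beta_{c+1+j}
$$
generators. Under the conditions of Theorem~\ref{minimal}, the approximation given by $\TT^W$ is the minimal one, has no summand isomorphic to $\omega$, and needs exactly this many generators.
\end{corollary}

\begin{proof}
In the cone of Theorem~\ref{main} we take $\KK$ finite; otherwise we use Theorem~\ref{infinite}. Then $\TT$ is an exact, doubly infinite complex of MCM modules, so all its cokernels are MCM by the depth lemma.

The truncation $\TT_{\ge0}$ resolves $M'$ and maps onto a free resolution of $M$. The kernel of this map is a finite complex of sums of copies of $\omega$. By the long exact sequence in homology, it resolves the kernel of the surjection $M'\to M$. Thus $M'\to M$ is an MCM approximation.

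The minimal approximation is a direct summand of every approximation, with complement a sum of copies of $\omega$ \cite[Chapter 11]{LW}. The displayed number is $\dim_k(k\otimes T_0^W)$, which gives the bound.

If $\TT^W$ is minimal, then $k\otimes M'=k\otimes T_0^W$ and $M'\subset\nn T^W_{-1}$. Since $T^W_{-1}/M'$ is MCM, we have $\Ext^1_R(T^W_{-1}/M',\omega)=0$. So every map $M'\to\omega$ extends to $T^W_{-1}$, and has image in $\nn\omega$. Hence $\omega$ is not a summand of $M'$, and the approximation is minimal.
\end{proof}

When $I$ is a complete intersection contained in $\nn\cdot\ann M$, the same argument applies to the minimal complex of Theorem~\ref{ci}. It shows that the minimal MCM approximation of $M$ has no free summand and needs exactly
$$
\beta_0+\sum_{i\ge0}\binom{c-1+i}{i}\beta_{c+1+2i}
$$
generators. For $M=S/J$ with $J$ a complete intersection of codimension $n$, we have $\beta_j=\binom nj$. This recovers \cite[Corollary 2.3]{ES}, where the sum should begin at $i=0$.

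\begin{thebibliography}{BCLP}

\bibitem[AB]{AB} M. Auslander and R.-O. Buchweitz, The homological theory of maximal Cohen-Macaulay approximations, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem[Av]{Av} L. Avramov, Obstructions to the existence of multiplicative structures on minimal free resolutions, Amer. J. Math. 103 (1981), 1--31.

\bibitem[AvB]{AvB} L. Avramov and R.-O. Buchweitz, Homological algebra modulo a regular sequence with special attention to codimension two, J. Algebra 230 (2000), 24--67.

\bibitem[Bo]{Bo} R. B{\o}gvad, Gorenstein rings with transcendental Poincar\'e-series, Math. Scand. 53 (1983), 5--15.

\bibitem[BCLP]{BCLP} B. Briggs, J. Cameron, J. Letz and J. Pollitz, Koszul homomorphisms and universal resolutions in local algebra, arXiv:2310.08400.

\bibitem[Bu]{Bu} J. Burke, Higher homotopies and Golod rings, arXiv:1508.03782.

\bibitem[BW]{BW} J. Burke and M. Walker, Matrix factorizations in higher codimension, Trans. Amer. Math. Soc. 367 (2015), 3323--3370.

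\bibitem[CM]{CM} N. Carqueville and D. Murfet, Adjunctions and defects in Landau-Ginzburg models, Adv. Math. 289 (2016), 480--566.

\bibitem[Cr]{Cr} M. Crainic, On the perturbation lemma, and deformations, arXiv:math/0403266.

\bibitem[Ei]{Ei} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, Tate resolutions and maximal Cohen-Macaulay approximations, arXiv:1906.06398.

\bibitem[G1]{G1} V. G\'elinas, Conic intersections, maximal Cohen-Macaulay modules and the four subspace problem, arXiv:1702.06608.

\bibitem[G2]{G2} V. G\'elinas, Contributions to the stable derived categories of Gorenstein rings, arXiv:2610.32074.

\bibitem[Iy]{Iy} S. Iyengar, Free resolutions and change of rings, J. Algebra 190 (1997), 195--213.

\bibitem[KS]{KS} A. Kustin and L. \c{S}ega, The structure of quasi-complete intersection ideals, arXiv:1809.11094.

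\bibitem[Le]{Le} J. Lescot, S\'eries de Poincar\'e et modules inertes, J. Algebra 132 (1990), 22--49.

\bibitem[LW]{LW} G. Leuschke and R. Wiegand, Cohen-Macaulay Representations, Math. Surveys Monogr. 181, Amer. Math. Soc., 2012.

\bibitem[Lv]{Lv} G. Levin, Local rings and Golod homomorphisms, J. Algebra 37 (1975), 266--289.

\bibitem[Na]{Na} T. Nakayama, On the complete cohomology theory of Frobenius algebras, Osaka Math. J. 9 (1957), 165--187.

\bibitem[RW]{RW} M. Rivera and Z. Wang, Singular Hochschild cohomology and algebraic string operations, J. Noncommut. Geom. 13 (2019), 297--361.

\bibitem[Se]{Se} J.-P. Serre, Local Algebra, Springer, 2000.

\bibitem[Sh]{Sh} J. Shamash, The Poincar\'e series of a local ring, J. Algebra 12 (1969), 453--470.

\bibitem[Ta]{Ta} J. Tate, Homology of Noetherian rings and local rings, Illinois J. Math. 1 (1957), 14--27.

\end{thebibliography}

\end{document}
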